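\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\CB}{\mathbf{C_{bd}}}
\newcommand{\DB}{\mathbf{D_{bd}}}
\newcommand{\DR}{\mathbf{D_{real}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\exec}{\mathsf{EXEC}}
\newcommand{\bx}[5]{\draw[fill=white] (#1,#2) rectangle node {$#5$} (#3,#4);}
\newenvironment{pic}
 {\begin{tikzpicture}[baseline=3mm,font=\scriptsize]}
 {\end{tikzpicture}}

\begin{document}
\title{UC Composition, Briefly: One Simulator Suffices}
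\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farshim, Karvonen, Knispel, Kohlweiss and Wadler recently formulated
Universal Composability (UC) for static systems over an arbitrary
symmetric monoidal category. Their main results are that secure
emulations again form a symmetric monoidal category, and that universal
composition holds. We give a simpler proof of both, in full generality.

First, we construct one simulator where the original development
constructs five. The same calculation yields universal composition,
completeness of the dummy adversary, and well-definedness of security.

Second, parallel composition becomes a special case of universal
composition, so two simulators are never run side by side.

Finally, we use only one of the two original axioms on
indistinguishability. The other turns out to be redundant.
\end{abstract}

\section{Introduction}

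Universal Composability (UC)~\cite{Can20} guarantees that a secure
protocol may replace its specification inside a larger system. Proofs of
such guarantees build simulators for composite systems from simulators
for their parts, often with a separate construction for each way of
composing. How many of these constructions are needed?

Farshim et al.~\cite{FKKKW26} give a setting in which to ask this
question without reference to a machine model. Networks are the
morphisms of a symmetric monoidal category (SMC), and each has a backdoor
for the adversary. Their two main theorems say that resources and secure
emulations form an SMC~\cite[Theorem~III.11]{FKKKW26} and that emulation
is preserved when a protocol is run on
top~\cite[Theorem~III.12]{FKKKW26}. Their proof uses five diagrammatic
arguments, each producing a simulator: for well-definedness of security,
for the dummy adversary, and for sequential, parallel and universal
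composition.

This paper proves the same theorems from one such argument. There are
three savings.

\emph{First}, we compare resources by an order $r\le s$ that retains the
quantifier over all adversaries. Security of $f$ then says, by
definition, that $f$ applied to $r$ lies below $s$, and transitivity is
immediate. The one fact to prove is that every network acts monotonically.
We prove it as a cycle of three implications (Lemma~\ref{lem:main}), two
of which only set a variable to the identity. The dummy adversary theorem
and well-definedness come out of the cycle and need no proofs of their
own.

\emph{Second}, placing a resource next to $r$ is itself a network applied
to $r$. Since the lemma covers all networks, including those that contain
ideal resources, parallel composition follows by using it twice.

\emph{Finally}, we never need indistinguishability to respect parallel
composition. A model of computation therefore has just one property to
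check.

\subsection*{Related works}
The definitions and composition theorems below are those
of~\cite{FKKKW26}. The closest earlier proof is the sketch in Appendix~A
of that paper, which already orders resources, using condition~(ii) of our
Lemma~\ref{lem:main} as the definition, and notes that networks act
monotonically. That route takes the dummy adversary theorem and the
universal composition calculation from the body of the paper, and proves
transitivity by composing simulators. It then states that the ordered
sets of resources form a lax monoidal functor, a claim that contains the
parallel composition step. Lastly, it applies the monoidal Grothendieck
construction~\cite{MV20} and identifies the resulting SMC. Our one
calculation merges the two it takes from the body. What we add is that
this calculation is enough, so that the other steps can be dropped.

The individual devices are familiar. The dummy adversary is due to
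Canetti~\cite{Can20}. Obtaining composition from transitivity and from
commuting protocols with simulators is the method of constructive
cryptography~\cite{Mau11,MR16}. Emulation as a preorder preserved by
contexts appears in the applied pi calculus~\cite{DKP09}. Broadbent and
Karvonen~\cite{BK23} showed that secure maps form an SMC for a different
notion of security. Replacing one tensor factor at a time is the usual
hybrid argument, which~\cite[Lemma~IV.1]{FKKKW26} applies to
indistinguishability of Turing machine networks. We apply it to emulation
itself.

\paragraph*{Structure of the paper}
Section~\ref{sec:cats} fixes notation. Section~\ref{sec:main} gives the
definitions and proves the main results, Theorems~\ref{thm:smc}
and~\ref{thm:uc}; the whole argument is in
Section~\ref{ssec:proof}. Section~\ref{sec:concrete} checks the
hypothesis for interactive Turing machines, and Section~\ref{sec:conc}
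concludes. Appendix~\ref{app:bd} verifies that the category with
backdoors, which the statements presuppose, is an SMC. No result
of~\cite{FKKKW26} is assumed.

\section{A Reminder on Monoidal Categories}\label{sec:cats}

An SMC has a sequential composition $\circ$, a parallel composition
$\otimes$ with unit object $I$, and natural symmetries
$\sigma_{X,Y}\colon X\otimes Y\to Y\otimes X$; see~\cite{Sel10}. As
in~\cite{FKKKW26}, we take SMCs to be strict. A \emph{sub-SMC} is a
subcategory that contains $I$ and the symmetries of its objects and is
closed under $\otimes$. The \emph{interchange law} reads
\[
 (h\otimes k)\circ(f\otimes g)=(h\circ f)\otimes(k\circ g).
\]

A \emph{state} on $X$ is a morphism $I\to X$. For states $p$ on $X$ and
$q$ on $Y$, interchange gives
\begin{equation}\label{eq:context}
 p\otimes q=(\id_X\otimes q)\circ p=(p\otimes\id_Y)\circ q .
\end{equation}
Naturality of $\sigma$, together with $\sigma_{I,I}=\id_I$, gives
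\begin{equation}\label{eq:swap}
 \sigma_{X,Y}\circ(p\otimes q)=q\otimes p .
\end{equation}

\section{Composition, Categorically}\label{sec:main}

Fix an SMC $\CC$. Its objects are to be read as interfaces and its
morphisms as networks. The first two subsections recall the setting
of~\cite[Section~III]{FKKKW26}.

\subsection{Protocols and backdoors}

A \emph{backdoored map} from $X$ to $Y$ is an object $B_f$ together with a
morphism $f\colon X\to Y\otimes B_f$ of $\CC$. Identities and symmetries
are backdoored maps with backdoor $I$. For backdoored maps $f$ from $X$ to
$Y$, $g$ from $Y$ to $Z$, and $f'$ from $X'$ to $Y'$, put
\begin{align*}
 g\bullet f&:=(g\otimes\id_{B_f})\circ f,\\
 f\boxtimes f'&:=(\id_Y\otimes\sigma_{B_f,Y'}\otimes\id_{B_{f'}})
                 \circ(f\otimes f'),
\end{align*}
with backdoors $B_g\otimes B_f$ and $B_f\otimes B_{f'}$, respectively.
Write $f\sim(\id_Y\otimes c)\circ f$ whenever $c$ is an isomorphism with
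domain $B_f$. The $\sim$-classes are the morphisms of an SMC $\CB$ with
the same objects as $\CC$, composition $\bullet$ and tensor $\boxtimes$
(Appendix~\ref{app:bd}). We reserve $\circ$ and $\otimes$ for the
operations of $\CC$.

Fix sub-SMCs $\DR\subseteq\DB\subseteq\CB$. The first specifies the real
protocols and the second the admissible resources.

\subsection{Resources and security}

For each object $X$, fix an equivalence relation $\approx$
(\emph{indistinguishability}) on the states of $\CC$ on $X$. Our only
assumption is that, for all $p,q\colon I\to X$ and $k\colon X\to Y$ in
$\CC$,
\begin{equation}\label{eq:cong}
 p\approx q\quad\Longrightarrow\quad k\circ p\approx k\circ q .
\end{equation}
This is the first of the two conditions
in~\cite[Definition~III.3]{FKKKW26}.

\begin{definition}\label{def:secure}
A \emph{resource} on an object $X$ of $\DR$ is a state $I\to X$ of
$\DB$.\footnote{As in~\cite[Appendix~A]{FKKKW26}, $X$ is taken in $\DR$ so
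that $\id_X$ is a protocol.} Let $r$ and $s$ be resources on $X$ and $Y$.
A morphism $f\colon X\to Y$ of $\DR$ is a \emph{secure emulation}
$r\to s$ if every $a\colon B_f\otimes B_r\to B$ in $\CC$, with $B$
arbitrary, admits some $b\colon B_s\to B$ in $\CC$ with
\[
 (\id_Y\otimes a)\circ(f\otimes\id_{B_r})\circ r
 \;\approx\;(\id_Y\otimes b)\circ s .
\]
We call $a$ the \emph{adversary} and $b$ its \emph{simulator}.
\end{definition}

The definition mentions representatives of $f$, $r$ and $s$. We will see
that their choice does not matter.

\subsection{The composition theorems}\label{ssec:proof}

For backdoored maps $r,s$ from $I$ to $X$, write $r\le s$ if every
$a\colon B_r\to B$ admits some $b\colon B_s\to B$ with
\[
 (\id_X\otimes a)\circ r\;\approx\;(\id_X\otimes b)\circ s .
\]
This relation is reflexive and transitive because $\approx$ is.
Definition~\ref{def:secure} says precisely that
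\begin{equation}\label{eq:secure}
 f\text{ is a secure emulation }r\to s
 \iff f\bullet r\le s .
\end{equation}

\begin{lemma}\label{lem:main}
For backdoored maps $r,s$ from $I$ to $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $r\le s$;
\item[(ii)] $r\approx(\id_X\otimes b)\circ s$ for some
 $b\colon B_s\to B_r$;
\item[(iii)] $f\bullet r\le f\bullet s$ for every backdoored map $f$ out
 of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
For (iii)$\Rightarrow$(i) take $f=\id_X$, and for (i)$\Rightarrow$(ii)
take $a=\id_{B_r}$. For (ii)$\Rightarrow$(iii), let
$f\colon X\to Y\otimes B_f$ and $a\colon B_f\otimes B_r\to B$ be given,
and slide $b$ past $f$:
\begin{align*}
\begin{pic}
 \draw (0,.7)--(.8,.7) (1,.9)--(2.3,.9) (1,.45)--(1.6,.45)
       (0,0)--(1.6,0) (1.8,.22)--(2.3,.22);
 \bx{-.3}{-.2}{.15}{.9}{r}
 \bx{.6}{.3}{1.05}{1.05}{f}
 \bx{1.5}{-.2}{1.95}{.65}{a}
\end{pic}
\;&\approx\;
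\begin{pic}
 \draw (0,.7)--(1.2,.7) (1.4,.9)--(2.8,.9) (1.4,.45)--(2,.45)
       (0,0)--(2,0) (2.2,.22)--(2.8,.22);
 \bx{-.3}{-.2}{.15}{.9}{s}
 \bx{.45}{-.2}{.85}{.2}{b}
 \bx{1.1}{.3}{1.55}{1.05}{f}
 \bx{1.9}{-.2}{2.35}{.65}{a}
\end{pic}\\
&=\;
\begin{pic}
 \draw (0,.7)--(.6,.7) (.8,.9)--(2.8,.9) (.8,.45)--(2,.45)
       (0,0)--(2,0) (2.2,.22)--(2.8,.22);
 \bx{-.3}{-.2}{.15}{.9}{s}
 \bx{.45}{.3}{.9}{1.05}{f}
 \bx{1.25}{-.2}{1.65}{.2}{b}
 \bx{1.9}{-.2}{2.35}{.65}{a}
 \draw[dashed] (1.1,-.32) rectangle (2.5,.76);
\end{pic}
\end{align*}
The dashed box $b':=a\circ(\id_{B_f}\otimes b)$ is the simulator for $a$.
In symbols,
\begin{align*}
 &(\id_Y\otimes a)\circ(f\otimes\id_{B_r})\circ r\\
 &\quad\approx(\id_Y\otimes a)\circ(f\otimes\id_{B_r})
        \circ(\id_X\otimes b)\circ s\\
 &\quad=(\id_Y\otimes b')\circ(f\otimes\id_{B_s})\circ s,
\end{align*}
by~\eqref{eq:cong} and then interchange.
\end{proof}

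If $r\sim r'$, then (ii) holds in both directions, with equality, so
$r\le r'\le r$. Hence $\le$ is a preorder on the states of $\CB$, and
by~\eqref{eq:secure} security is independent of representatives. From
here on we work entirely in $\CB$, using only that $\le$ is a preorder
preserved by every $f\bullet(-)$.

\begin{theorem}[Secure emulations form an SMC]\label{thm:smc}
The resources are the objects, and the secure emulations the morphisms,
of an SMC whose operations are those of $\CB$.
\end{theorem}

\begin{proof}
We use~\eqref{eq:secure} throughout. If $f\colon r\to s$ and
$g\colon s\to t$ are secure, so is $g\bullet f\colon r\to t$, because
\[
 g\bullet f\bullet r\;\le\;g\bullet s\;\le\;t .
\]

Let $f\colon r\to s$ and $f'\colon r'\to s'$ be secure, and put
$p=f\bullet r$ and $p'=f'\bullet r'$, so that $p\le s$ and $p'\le s'$.
Equation~\eqref{eq:context} holds in the SMC $\CB$, so tensoring with a
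fixed state on either side has the form $h\bullet(-)$ and therefore
preserves $\le$. Thus
\[
 (f\boxtimes f')\bullet(r\boxtimes r')
 =p\boxtimes p'\;\le\;s\boxtimes p'\;\le\;s\boxtimes s',
\]
and $f\boxtimes f'\colon r\boxtimes r'\to s\boxtimes s'$ is secure.

Identities and symmetries are secure by reflexivity, since
$\id\bullet r=r$ and, by~\eqref{eq:swap},
$\sigma\bullet(r\boxtimes r')=r'\boxtimes r$. Resources are closed under
$\boxtimes$, which is associative with unit $\id_I$, because $\DB$ and
$\DR$ are sub-SMCs. Every remaining SMC axiom is an equation between
morphisms of $\DR$, where it already holds.
\end{proof}

\begin{theorem}[Universal composition]\label{thm:uc}
Let $r,s$ be resources on $X$ such that $\id_X$ is a secure emulation
$r\to s$. Then every $f\colon X\to Y$ in $\DR$ is a secure emulation
$r\to f\bullet s$.
\end{theorem}

\begin{proof}
By~\eqref{eq:secure}, the hypothesis is $r\le s$ and the conclusion is
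$f\bullet r\le f\bullet s$. This is (i)$\Rightarrow$(iii) of
Lemma~\ref{lem:main}.
\end{proof}

\subsection{Dummy adversaries and global subroutines}

Two further theorems of~\cite{FKKKW26}, numbered III.7 and III.14 there,
are special cases of what we have proved.

\begin{corollary}[Dummy adversary]
Let $r,s$ be resources on $X,Y$. A morphism $f\colon X\to Y$ of $\DR$ is a
secure emulation $r\to s$ if and only if
$(f\otimes\id_{B_r})\circ r\approx(\id_Y\otimes b)\circ s$ for some $b$.
\end{corollary}

\begin{proof}
This is (i)$\Leftrightarrow$(ii) of Lemma~\ref{lem:main} for $f\bullet r$
and $s$.
\end{proof}

The next statement is the categorical form of composition with global
subroutines~\cite{BCHTZ20}.

\begin{corollary}[Global subroutines]
Let $\gamma\colon I\to Y\otimes X$ and $r,s\colon X\to W$ be in $\DB$. Put
$r_\gamma=(\id_Y\boxtimes r)\bullet\gamma$ and
$s_\gamma=(\id_Y\boxtimes s)\bullet\gamma$. If the identity is a secure
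emulation $r_\gamma\to s_\gamma$, then every $f\colon Y\otimes W\to W'$ in
$\DR$ is a secure emulation $r_\gamma\to f\bullet s_\gamma$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:uc} to $r_\gamma$ and $s_\gamma$.
\end{proof}

\begin{remark}
The second condition in~\cite[Definition~III.3]{FKKKW26} asks that
$p\approx q$ and $p'\approx q'$ imply $p\otimes p'\approx q\otimes q'$. We
have not used it, so our proofs cover every relation allowed there. In
fact it follows from the first condition:
\eqref{eq:context} and~\eqref{eq:cong} give
$p\otimes p'\approx q\otimes p'\approx q\otimes q'$.
\end{remark}

\section{Composition, Concretely}\label{sec:concrete}

In the model of~\cite[Section~IV]{FKKKW26}, the morphisms of $\CC$ are
networks of efficient interactive Turing machines. An \emph{environment}
of type $X$ is a network $\E\colon X\to A$, where $A$ is a single wire.
The machine on that wire, called the main machine, receives the initial
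input and returns a decision bit. For a state $p$ on $X$, running the
network $\E\circ p$ gives an ensemble $\exec_{p,\E}$ of distributions on
bits. One sets $p\approx q$ if $\exec_{p,\E}$ and $\exec_{q,\E}$ differ
negligibly for every $\E$. This is an equivalence relation.

To apply Section~\ref{sec:main} we need only the usual absorption of a
network into the environment, which is the first half
of~\cite[Lemma~IV.1]{FKKKW26}.

\begin{proposition}
This relation satisfies~\eqref{eq:cong}.
\end{proposition}

\begin{proof}
Let $p\approx q$ and $k\colon X\to Y$, and let $\E$ be an environment of
type $Y$. Then $\E\circ k$ is an environment of type $X$ with the same
main machine. By associativity,
$\exec_{k\circ p,\E}=\exec_{p,\E\circ k}$, and likewise for $q$. The two
right-hand sides differ negligibly because $p\approx q$.
\end{proof}

Theorems~\ref{thm:smc} and~\ref{thm:uc} therefore hold in this model for
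every choice of $\DR\subseteq\DB$. The translation between these networks
and Canetti's named machines~\cite[Theorem~IV.6]{FKKKW26} is a separate
result, which we neither use nor reprove.

\section{Conclusions and Outlook}\label{sec:conc}

Both composition theorems for static UC rest on one fact: a simulator
acts on the backdoor, a protocol acts on the honest interface, and so the
two commute. Once this is recorded as monotonicity, the rest is reasoning
in a preorder.

We close with two directions.
\begin{itemize}
\item Section~\ref{ssec:proof} never uses the symmetry of $\approx$. The
theorems thus hold for any preorder satisfying~\eqref{eq:cong}, which may
be useful for one-sided notions of refinement.
\item A programming language for UC, such as UCFX~\cite{UCFX26}, inherits
both theorems once its programs are organized into an SMC with a relation
satisfying~\eqref{eq:cong}. We have not attempted this.
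\end{itemize}

\paragraph*{AI disclosure} This manuscript was written by a large
language model. Its proofs have not been checked in a proof assistant.

\appendices
\section{Backdoors, Diagrammatically}\label{app:bd}

That $\CB$ is an SMC is part of the setting, in~\cite{FKKKW26} as here,
and involves neither $\approx$ nor security. The construction is dual to
an instance of one by Hermida and Tennent~\cite{HT12}. We include the
routine verification for completeness.

We use the coherence theorem for string
diagrams~\cite[Theorem~2.3]{JS91},~\cite[Theorem~3.12]{Sel10}: an equation
between two expressions built from morphisms, identities and symmetries
follows from the SMC axioms exactly when their diagrams are isomorphic,
that is, have the same boxes connected in the same way to each other and
to the boundary.

\begin{proposition}
The operations $\bullet$ and $\boxtimes$ respect $\sim$ and make $\CB$ an
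SMC.
\end{proposition}

\begin{proof}
Let $e$ be a well-typed expression built by $\bullet$ and $\boxtimes$ from
identities, symmetries and letters $f_1,\dots,f_n$, each letter occurring
once. Let $D(e)$ be its string diagram, drawn without backdoors.
Substituting backdoored maps for the letters and expanding the two
operations gives a morphism of $\CC$.

We claim that the diagram of this morphism is $D(e)$ with one more wire
$B_{f_i}$ running from each box $f_i$ to the output boundary, where these
wires follow the outputs of $D(e)$ in some order. This is clear for
letters, identities and symmetries. It is preserved by $\bullet$, which
joins honest outputs to inputs and leaves all backdoors on the boundary.
It is preserved by $\boxtimes$, which juxtaposes two diagrams and moves
the backdoors of the first past the honest outputs of the second. The
claim follows by induction on $e$.

Replacing $f_i$ by $(\id\otimes c)\circ f_i$, with $c$ invertible, inserts
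$c$ on the wire $B_{f_i}$. That wire ends on the boundary, so the value of
$e$ changes only by an isomorphism of its backdoor. Hence both operations
respect $\sim$.

Finally, each axiom of a strict SMC is an equation $e=e'$ in which the
same letters occur once on each side and $D(e)\cong D(e')$. By the claim
and coherence, the values of $e$ and $e'$ in $\CC$ differ only by a
permutation of the backdoor wires. A permutation is an isomorphism, so
the two values are equal in $\CB$.
\end{proof}

\end{document}
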